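\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\re}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sp}{\mathcal S}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\cpp}{{p'(\cdot)}}

\allowdisplaybreaks

\begin{document}

\title[The sharp $A_p$ theorem for function spaces]{The sharp $A_p$ theorem for Banach function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{42B20, 42B25, 46E30}
\keywords{$A_p$ weights, Haar shift operators, singular integrals, Banach function spaces, extrapolation, variable Lebesgue spaces}

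\begin{abstract}
We extend the sharp weighted inequality for Haar shifts and Calder\'on-Zygmund operators from $L^p(w)$ to Banach function spaces. If $X$ satisfies an upper $r$-estimate and a lower $s$-estimate, $1<r\le s<\infty$, then
\[ \|T\|_{X}\le C\,[X]^{\max(r',s)}, \]
where $[X]$ is a Muckenhoupt constant that equals $[w]_{A_p}^{1/p}$ when $X=L^p(w)$. The exponent is optimal for all $r$ and $s$, and $[X]<\infty$ is necessary for the boundedness of the Riesz transforms.

The inequality comes from a sharp extrapolation theorem for such spaces. As an application we show that, for every log-H\"older exponent, the optimal bound on weighted variable Lebesgue spaces is $[w]_{A_\pp}^{\max((p_-)',p_+)}$.
\end{abstract}


\maketitle

\section{Introduction}

The sharp form of the weighted norm inequality for a singular integral $T$ is
\begin{equation}\label{eq:Ap}
\|T\|_{L^p(w)}\le C\,[w]_{A_p}^{\max\left(1,\frac1{p-1}\right)},\qquad 1<p<\infty.
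\end{equation}
Here $\av{f}{Q}$ denotes the mean of $f$ over a cube $Q$ with sides parallel to the axes, and
\[ [w]_{A_p}=\sup_Q\,\av{w}{Q}\av{w^{1-p'}}{Q}^{p-1}. \]
The qualitative inequality goes back to Hunt, Muckenhoupt and Wheeden \cite{HMW}, and the study of the constant to Buckley \cite{B}. Inequality \eqref{eq:Ap} is due to Petermichl and Volberg \cite{PV} for the Beurling-Ahlfors operator and to Petermichl \cite{P1,P2} for the Hilbert and Riesz transforms. For Haar shifts it was proved by Lacey, Petermichl and Reguera \cite{LPR}, and then by Cruz-Uribe, Martell and P\'erez \cite{CMP}, whose theorem is our starting point. Hyt\"onen \cite{H} proved it for all Calder\'on-Zygmund operators, and Lacey \cite{La} for Dini kernels. The case $p=2$ implies the others by the extrapolation theorem of Dragi\v{c}evi\'c, Grafakos, Pereyra and Petermichl \cite{DGPP}.

We ask what becomes of \eqref{eq:Ap} when $L^p(w)$ is replaced by a Banach function space $X$. Lerner \cite{Le1} showed that $\|T\|_X$ is controlled by the norms of sparse operators. By work of Rutsky \cite{Ru}, the Riesz transforms are bounded on $X$ exactly when the Hardy-Littlewood maximal operator $M$ is bounded on $X$ and on its associate space $X'$. Recently Lerner \cite{Le2} proved that for $s$-concave $X$, $s<\infty$, boundedness of $M$ on $X$ implies boundedness on $X'$. On the quantitative side, the general estimate available is
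\[ \|T\|_X\le C\,\|M\|_X\|M\|_{X'}; \]
see \cite{CMPbook,N1,N2}. This does not recover \eqref{eq:Ap}: combined with Buckley's theorem it gives $[w]_{A_2}^2$ on $L^2(w)$. Even for weighted variable Lebesgue spaces with regular exponents, where the right class of weights is known \cite{CDH,CFN,CW} and quantitative estimates have been studied \cite{CP,NP}, the optimal power of the weight constant has, as far as we know, not been found.

We prove an inequality for function spaces that reduces exactly to \eqref{eq:Ap} on $L^p(w)$. The proof in \cite{CMP} depends on the maximal operators associated with the measures $w$ and $w^{-1}$, and a general space offers no such measures. We use instead the Carleson constants of a family of cubes with respect to the two functions being paired. The main step removes a part of the family, at the optimal cost, so that one of these constants drops to the logarithm of the other.

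The method also extends the theorem of \cite{DGPP} to function spaces with no loss in the exponent. It therefore applies to any operator for which a quantitative $A_p$ bound is known.

Some definitions are needed for the statements. Following \cite{LN}, a Banach function space is a normed space $X$ of measurable functions on $\re^n$ such that
\begin{enumerate}
\item if $|f|\le|g|$ and $g\in X$, then $f\in X$ and $\|f\|_X\le\|g\|_X$;
\item if $0\le f_k\uparrow f$ and $\sup_k\|f_k\|_X<\infty$, then $f\in X$ and $\|f\|_X=\sup_k\|f_k\|_X$ (the Fatou property);
\item $X$ contains a function that is positive almost everywhere.
\end{enumerate}
We put $\|f\|_X=\infty$ if $f\notin X$. The space satisfies an upper $r$-estimate and a lower $s$-estimate, with constant $\kappa$, if
\begin{equation}\label{eq:rs}
\kappa^{-1}\Big(\sum_i\|f_i\|_X^s\Big)^{1/s}\le\Big\|\sum_if_i\Big\|_X\le\kappa\Big(\sum_i\|f_i\|_X^r\Big)^{1/r}
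\end{equation}
for all finite families of disjointly supported functions. This holds if $X$ is $r$-convex and $s$-concave, and every uniformly convex $X$ satisfies it for some $1<r\le s<\infty$; see \cite{LT}. For $L^p(w)$ we can take $r=s=p$ and $\kappa=1$.

We define the Muckenhoupt constant $[X]\in[0,\infty]$ to be the least constant such that
\begin{equation}\label{eq:def}
\Big\|\sum_j\Big(\frac1{|Q_j|}\int_{E_j}|f|\,dx\Big)\chi_{F_j}\Big\|_X\le[X]\,\|f\|_X
\end{equation}
for all finite collections of cubes $Q_j$ and measurable sets $E_j,F_j\subset Q_j$, where the $E_j$ are pairwise disjoint and the $F_j$ are pairwise disjoint. The cubes themselves may overlap. By H\"older's inequality,
\[ \Big(\frac1{|Q_j|}\int_{E_j}|f|\,dx\Big)^pw(F_j)\le[w]_{A_p}\int_{E_j}|f|^pw\,dx. \]
Summing over $j$, and using a single cube for the opposite inequality, we get
\[ [L^p(w)]=[w]_{A_p}^{1/p}. \]
If $E_j=F_j=Q_j$, then \eqref{eq:def} is the averaging condition of Diening \cite{D}, and with one cube it is the condition of Berezhnoi \cite{Be}; see Nieraeth \cite{N2} for both. Neither of these weaker conditions would suffice below (Remark~\ref{rem:example}).

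For an operator $T$ defined on $L^2$, let $\|T\|_X$ be the least constant in $\|Tf\|_X\le C\|f\|_X$, $f\in X\cap L^2$, and let
\[ c_T=\sup_{w\in A_2}\frac{\|T\|_{L^2(w)}}{[w]_{A_2}}. \]
This number is finite for $L^2$ bounded Haar shifts of any index \cite[Theorem~1]{CMP} and for Calder\'on-Zygmund operators \cite{H,La}. It is the only property of these operators used in the upper bounds. We write $R_1,\dots,R_n$ for the Riesz transforms, so that $R_1$ is the Hilbert transform if $n=1$.

\bigskip

Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $X$ be a Banach function space satisfying \eqref{eq:rs} with $1<r\le s<\infty$, and let $T$ be an $L^2$ bounded Haar shift or a Calder\'on-Zygmund operator. If $[X]<\infty$, then
\[ \|T\|_X\le C(n,r,s,\kappa)\,c_T\,[X]^{\max(r',s)}. \]
In particular this holds for the Hilbert, Riesz and Beurling-Ahlfors transforms. For every $r$ and $s$ the exponent is the smallest possible, already for $T=R_1$. Conversely, every Banach function space satisfies
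\begin{equation}\label{eq:converse}
[X]\le C(n)\max_{1\le i\le n}\|R_i\|_X.
\end{equation}
\end{theorem}

For $X=L^p(w)$ the bound is $[w]_{A_p}^{\max(p',p)/p}$, which is \eqref{eq:Ap}. The upper bound in Theorem~\ref{thm:main} is a special case of an extrapolation theorem.

\begin{theorem}\label{thm:extrap}
Let $X$ be as in Theorem~\ref{thm:main}, with $[X]<\infty$. Let $1<q<\infty$ and let $\Phi:[1,\infty)\to[0,\infty)$ be non-decreasing. Suppose that $f\in X$ and a measurable function $h$ satisfy
\[ \|h\|_{L^q(w)}\le\Phi([w]_{A_q})\,\|f\|_{L^q(w)} \]
for all $w\in A_q$ such that $f\in L^q(w)$. Then, with $C=C(n,q,r,s,\kappa)$,
\[ \|h\|_X\le3\,\Phi\big(C\,[X]^{\max((q-1)r',\,s)}\big)\,\|f\|_X. \]
\end{theorem}

For $X=L^p(w)$ the argument of $\Phi$ is $C[w]_{A_p}^{\max(1,\frac{q-1}{p-1})}$, as in \cite{DGPP}. Other operators are covered at once. The bound $[w]_{A_3}^{1/2}$ for the dyadic square function \cite{CMP2} becomes $[X]^{\max(r',s/2)}$, and the bound $[w]_{A_2}^2$ for commutators with $BMO$ functions \cite{CPP} becomes $[X]^{2\max(r',s)}$.

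Our principal application is to variable exponents. Let $\pp$ be a function on $\re^n$ with $1<p_-=\inf p\le\sup p=p_+<\infty$. It is log-H\"older if for some constants $C_0$ and $p_\infty$,
\[ |p(x)-p(y)|\le\frac{C_0}{\log(e+|x-y|^{-1})},\qquad|p(x)-p_\infty|\le\frac{C_0}{\log(e+|x|)}. \]
Let $\|h\|_\pp=\inf\{t>0:\int|h/t|^{p(x)}\,dx\le1\}$. Given $0<w<\infty$, the space $L^\pp_w$ has the norm $\|fw\|_\pp$, and
\[ [w]_{A_\pp}=\sup_Q\,|Q|^{-1}\|w\chi_Q\|_\pp\|w^{-1}\chi_Q\|_\cpp. \]
Here the weight acts as a multiplier, so for constant $p$ this is $[w^p]_{A_p}^{1/p}$.

\begin{corol}\label{cor:var}
Let $\pp$ be log-H\"older, $1<p_-\le p_+<\infty$, and let $T$ be as in Theorem~\ref{thm:main}. Then
\[ \|T\|_{L^\pp_w}\le C(n,\pp)\,c_T\,[w]_{A_\pp}^{\max((p_-)',\,p_+)}. \]
This is sharp for each such exponent: for all large $K$,
\[ \sup\big\{\|R_1\|_{L^\pp_w}:[w]_{A_\pp}\le K\big\}\approx K^{\max((p_-)',\,p_+)}, \]
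with constants depending only on $n$ and $\pp$.
\end{corol}

Section~\ref{sec:carleson} contains the preliminary material on Carleson families. Section~\ref{sec:sparse} contains the main estimate, for sparse forms, and a vector-valued consequence of it. The two theorems are proved in Section~\ref{sec:main} and the corollary in Section~\ref{sec:var}.

\section{Carleson families}\label{sec:carleson}

The associate space $X'$ has the norm $\|g\|_{X'}=\sup\{\int|fg|:\|f\|_X\le1\}$. It is a Banach function space, and $X''=X$ with equal norms (see \cite{LN}). Hence $[X]$ is also the least constant in
\begin{equation}\label{eq:bilinear}
\sum_j\frac1{|Q_j|}\int_{E_j}f\,dx\int_{F_j}g\,dx\le[X]\,\|f\|_X\|g\|_{X'},\qquad f,g\ge0,
\end{equation}
and so $[X']=[X]$. Taking one cube gives
\[ |Q|\le\|\chi_Q\|_X\|\chi_Q\|_{X'}\le[X]\,|Q|. \]
Thus $[X]\ge1$. If $[X]$ is finite, then $X$ and $X'$ consist of locally integrable functions and contain all bounded functions of bounded support.

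In this section and the next, $X$ is as in Theorem~\ref{thm:main} and $K=[X]<\infty$. Implicit constants depend only on $n,r,s,\kappa$, and on $q$ when it appears. If $g_i\in X'$ are supported on disjoint sets $E_i$, then
\[ \int\Big|f\sum_ig_i\Big|\,dx\le\sum_i\|f\chi_{E_i}\|_X\|g_i\|_{X'}\le\kappa\|f\|_X\Big(\sum_i\|g_i\|_{X'}^{s'}\Big)^{1/s'}, \]
so $X'$ satisfies an upper $s'$-estimate. Lemmas~\ref{lem:max}, \ref{lem:majorant} and~\ref{lem:step} use only the upper estimate for $X$. They therefore hold for $X'$ too, with $s'$ in place of $r$.

There are $3^n$ dyadic grids, with side lengths $2^k$, such that every cube is contained in a cube of one of the grids of at most six times its side length (see \cite{H2}). Fix one such grid $\D$. All families of cubes in this section are finite subsets of $\D$. For a family $\A$ put
\[ M_\A f=\max_{Q\in\A}\,\av{|f|}{Q}\,\chi_Q. \]
The $k$-th generation below $Q_0\in\A$ consists of the cubes $Q\in\A$, $Q\subset Q_0$, for which exactly $k$ cubes $Q'\in\A$ satisfy $Q\subsetneq Q'\subset Q_0$. The cubes of one generation are pairwise disjoint.

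A family $\Sp$ is sparse if for each $Q\in\Sp$ the set
\[ G_Q=Q\setminus\bigcup\{Q'\in\Sp:Q'\subsetneq Q\} \]
has measure at least $|Q|/2$. These sets are pairwise disjoint, and subfamilies of $\Sp$ are sparse. The $k$-th generation below $Q_0\in\Sp$ has total measure at most $2^{-k}|Q_0|$.

Let $u\ge0$ be locally integrable, write $u(E)=\int_Eu\,dx$, and let $a\ge1$. We say that $\A$ is $a$-Carleson for $u$ if
\[ \sum_{Q\in\A,\ Q\subset Q_0}u(Q)\le a\,u(Q_0),\qquad Q_0\in\A. \]
This property also passes to subfamilies. It implies that for $h\ge0$,
\begin{equation}\label{eq:embed}
\sum_{Q\in\A}\big(\inf_Qh\big)\,u(Q)\le a\int hu\,dx.
\end{equation}
Indeed, by considering the maximal cubes with $\inf_Qh>t$ we see that the sum of $u(Q)$ over all such cubes is at most $a\,u(\{h>t\})$; now integrate in $t$.

The principal cubes of $u$ in $\A$ are selected recursively. We select the maximal cubes of $\A$, and once $P$ is selected we select the maximal $Q\in\A$ with $Q\subset P$ and $\av uQ>2\av uP$. They form a sparse family $\PP$. If $\pi(Q)$ is the smallest principal cube containing $Q\in\A$, then $\av uQ\le2\av u{\pi(Q)}$. In particular, $M_\A u\le2M_\PP u$.

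\begin{lemma}\label{lem:max}
If $0\le u\in X$ and $\A$ is $a$-Carleson for $u$, then
\[ \|M_\A u\|_X\lesssim K\,a^{1/r}\|u\|_X. \]
\end{lemma}

\begin{proof}
For $Q\in\A$ let $\Omega_k(Q)$ be the union of the $k$-th generation below $Q$. These sets decrease with $k$, and $\sum_ku(\Omega_k(Q))\le a\,u(Q)$. Let $L=\lceil2a\rceil$ and $E_Q=Q\setminus\Omega_L(Q)$. Then $u(E_Q)\ge u(Q)/2$.

Split $\A$ into $\A_1,\dots,\A_L$ according to the residue modulo $L$ of the number of cubes of $\A$ that contain $Q$. If $Q'\subsetneq Q$ lie in the same $\A_\nu$, then $Q'\subset\Omega_L(Q)$. Hence the sets $E_Q$, $Q\in\A_\nu$, are pairwise disjoint. Choose pairwise disjoint sets $F_Q\subset Q$, $Q\in\A$, with $M_\A u=\sum_Q\av uQ\chi_{F_Q}$. By \eqref{eq:def},
\[ \Big\|\sum_{Q\in\A_\nu}\av uQ\chi_{F_Q}\Big\|_X\le2\,\Big\|\sum_{Q\in\A_\nu}\frac{u(E_Q)}{|Q|}\chi_{F_Q}\Big\|_X\le2K\|u\|_X. \]
These $L$ functions have disjoint supports, so $\|M_\A u\|_X\le2\kappa KL^{1/r}\|u\|_X$.
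\end{proof}

The next lemma combines this with the iteration algorithm of Rubio de Francia.

\begin{lemma}\label{lem:majorant}
There is a number $a$, $1\le a\lesssim K^{r'}$, with the following property. For every finite $\E\subset\D$ and $f\in X$ there is $u\ge|f|$ such that $\|u\|_X\le2\|f\|_X$ and every sparse subfamily of $\E$ is $a$-Carleson for $u$.
\end{lemma}

\begin{proof}
We may assume that $\E$ is not empty. Let $m$ be the operator norm of $M_\E$ on all of $X$; then $1\le m\le K\,\#\E$. Put
\[ u=\sum_{k\ge0}(2m)^{-k}M_\E^k|f|. \]
Then $u\ge|f|$, $\|u\|_X\le2\|f\|_X$ and $M_\E u\le2mu$. If $\Sp\subset\E$ is sparse and $Q\in\Sp$, then
\[ u(Q)\le2\av uQ|G_Q|\le4m\,u(G_Q), \]
so $\Sp$ is $4m$-Carleson for $u$. This applies in particular to the principal cubes $\PP$ of $u$ in $\E$. By Lemma~\ref{lem:max},
\[ \|M_\E f\|_X\le2\|M_\PP u\|_X\lesssim K\,m^{1/r}\|f\|_X. \]
Since $f$ was arbitrary, $m\lesssim Km^{1/r}$. Thus $m\lesssim K^{r'}$, uniformly in $\E$.
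\end{proof}

\section{Sparse forms and vector-valued averages}\label{sec:sparse}

For $0\le u\in X$, $0\le v\in X'$ and a finite family $\Sp\subset\D$, let
\[ \Lambda_\Sp=\sum_{Q\in\Sp}\av uQ\av vQ|Q|. \]
If $\Sp$ is $a$-Carleson for $u$ and $b$-Carleson for $v$, then \eqref{eq:embed} and Lemma~\ref{lem:max} give
\begin{equation}\label{eq:crude}
\Lambda_\Sp\le b\int(M_\Sp u)\,v\,dx\lesssim K\,a^{1/r}\,b\,\|u\|_X\|v\|_{X'}.
\end{equation}
We need to replace the product $a^{1/r}b$ by the sum $a^{1/r}+b^{1/s'}$, in analogy with the $A_p$-$A_\infty$ inequality of Hyt\"onen and Lacey \cite{HL}. The next lemma is the main step. The device of sorting cubes by the ratio of their average to that of the principal cube comes from \cite{LPR}.

\begin{lemma}\label{lem:step}
Let $\Sp$ be sparse, $a$-Carleson for $u$ and $b$-Carleson for $v$. Then there is a subfamily $\Sp'\subset\Sp$ that is $20\log_2(2b)$-Carleson for $u$ and satisfies
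\[ \Lambda_{\Sp\setminus\Sp'}\lesssim K\,a^{1/r}\|u\|_X\|v\|_{X'}. \]
\end{lemma}

\begin{proof}
We may assume that $\|u\|_X=\|v\|_{X'}=1$, and we discard the cubes with $u(Q)=0$. Let $\PP$ be the principal cubes of $u$ in $\Sp$. For $k,l\ge0$, let $\Sp_{k,l}$ consist of the cubes $Q$ that lie in the $k$-th generation of $\Sp$ below $\pi(Q)$ and satisfy
\[ 2^{-l}\av u{\pi(Q)}<\av uQ\le2^{1-l}\av u{\pi(Q)}. \]
These families partition $\Sp$. By sparseness, for each $P\in\PP$,
\[ \sum_{Q\in\Sp_{k,l},\ \pi(Q)=P}u(Q)\le2^{1-l}\av uP\,2^{-k}|P|=2^{1-k-l}u(P). \]
If $Q\subset Q_0$ are cubes of $\Sp$, then either $\pi(Q)=\pi(Q_0)$ or $\pi(Q)\subsetneq Q_0$. Since $\Sp$ is $a$-Carleson for $u$, the cubes of the second kind satisfy
\begin{equation}\label{eq:deep}
\sum_{Q\in\Sp_{k,l},\ \pi(Q)\subsetneq Q_0}u(Q)\le2^{1-k-l}a\,u(Q_0).
\end{equation}
We divide the pairs $(k,l)$ into three groups.

\medskip

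\emph{The pairs with $2^l>b$.} For the corresponding cubes,
\[ \av uQ\le\frac2b\av u{\pi(Q)}\le\frac2b\inf_QM_\Sp u. \]
By \eqref{eq:embed} for $v$ and Lemma~\ref{lem:max}, their total contribution to $\Lambda_\Sp$ is at most $2\int(M_\Sp u)v\,dx\lesssim Ka^{1/r}$.

\medskip

\emph{The pairs with $2^l\le b$ and $\max(k,l)\le\log_2a$.} Distinct cubes of $\Sp_{k,l}$ with the same principal cube are disjoint. Together with \eqref{eq:deep}, this shows that $\Sp_{k,l}$ is $(1+2^{1-k-l}a)$-Carleson for $u$. It also shows that if $Q_1\supsetneq\dots\supsetneq Q_m$ are the cubes of $\Sp_{k,l}$ containing a given point, then the cubes $\pi(Q_i)$ are distinct. Their averages therefore at least double at each step, and
\[ \sum_{i=1}^m\av u{Q_i}\le2^{2-l}\av u{\pi(Q_m)}\le4\av u{Q_m}. \]
Hence, by Lemma~\ref{lem:max},
\[ \Lambda_{\Sp_{k,l}}\le4\int(M_{\Sp_{k,l}}u)\,v\,dx\lesssim K\big(1+2^{-(k+l)/r}a^{1/r}\big). \]
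There are at most $\log_2^2(2a)$ pairs in this group. Their total contribution is bounded by a constant times $K(\log_2^2(2a)+a^{1/r})\lesssim Ka^{1/r}$.

\medskip

\emph{The pairs with $2^l\le b$ and $\max(k,l)>\log_2a$.} Let $\Sp'$ be the union of the corresponding families, and fix $Q_0\in\Sp'$. The sum of $2^{1-k-l}$ over these pairs is at most $16/a$. By \eqref{eq:deep}, the sum of $u(Q)$ over $Q\in\Sp'$ with $\pi(Q)\subsetneq Q_0$ is at most $16u(Q_0)$.

It remains to consider the cubes $Q\in\Sp'$ with $Q\subset Q_0$ and $\pi(Q)=\pi(Q_0)$. Fix $l$ and let $k$ vary. The averages of $u$ over these cubes differ by a factor of at most $2$. If $Q^*$ is maximal among them, the sum of $u(Q)$ over those contained in $Q^*$ is, by sparseness, at most $2\av u{Q^*}\cdot2|Q^*|=4u(Q^*)$. So each $l$ contributes at most $4u(Q_0)$, and there are at most $\log_2(2b)$ values of $l$. Since $16+4\log_2(2b)\le20\log_2(2b)$, the lemma follows.
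\end{proof}

\begin{lemma}\label{lem:sparse}
Let $\Sp$ be sparse, $a$-Carleson for $u$ and $b$-Carleson for $v$. Then
\[ \Lambda_\Sp\lesssim K\big(a^{1/r}+b^{1/s'}\big)\|u\|_X\|v\|_{X'}. \]
\end{lemma}

\begin{proof}
Assume that $\|u\|_X=\|v\|_{X'}=1$. Lemma~\ref{lem:step} gives a family $\Sp'$ that is $a_1$-Carleson for $u$, where $a_1=20\log_2(2b)$, with $\Lambda_{\Sp\setminus\Sp'}\lesssim Ka^{1/r}$. Apply the lemma again to $\Sp'$, now with $(X',v,s')$ in the role of $(X,u,r)$. We get $\Sp''\subset\Sp'$ that is $b_1$-Carleson for $v$, where $b_1=20\log_2(2a_1)$, with $\Lambda_{\Sp'\setminus\Sp''}\lesssim Kb^{1/s'}$. Finally, by \eqref{eq:crude},
\[ \Lambda_{\Sp''}\lesssim Ka_1^{1/r}b_1\lesssim K\log_2^2(2b)\lesssim Kb^{1/s'}. \qedhere \]
\end{proof}

\begin{remark}
Lemmas~\ref{lem:majorant} and~\ref{lem:sparse} already show that the operators $f\mapsto\sum_{Q\in\Sp}\av fQ\chi_Q$, with $\Sp$ sparse, have norm on $X$ at most a constant times
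\[ K\big(K^{r'/r}+K^{s/s'}\big)=K^{r'}+K^s. \]
For operators dominated by sparse operators, this gives the power in Theorem~\ref{thm:main} without any appeal to a weighted inequality.
\end{remark}

For extrapolation we need the following consequence of Lemma~\ref{lem:sparse}.

\begin{lemma}\label{lem:vector}
Let $1<q<\infty$ and $\gamma=\max(r'/q',s/q)$. There is a number $N$, $1\le N\lesssim K^\gamma$, such that for all finite collections of cubes $Q_j$ and functions $f_j\ge0$ in $X$,
\begin{equation}\label{eq:vector}
\Big\|\Big(\sum_j\av{f_j}{Q_j}^q\chi_{Q_j}\Big)^{1/q}\Big\|_X\le N\,\Big\|\Big(\sum_jf_j^q\Big)^{1/q}\Big\|_X.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $r=s=q$. Then $\|(\sum_j|h_j|^q)^{1/q}\|_X^q\approx\sum_j\|h_j\|_X^q$. For simple functions this follows by applying \eqref{eq:rs} to a common partition, and in general it follows from the Fatou property. So \eqref{eq:vector} reduces to the case of one cube, where it holds with constant $K$. From now on we exclude this case, and then $\gamma>1$.

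By enlarging the cubes and splitting the sum into $3^n$ parts, we may assume that all $Q_j$ belong to $\D$. If a cube is repeated, Minkowski's inequality lets us replace the corresponding functions by their $\ell^q$ sum. So we have a finite family $\E\subset\D$ and functions $f_Q$, $Q\in\E$. Put
\[ F=\Big(\sum_Qf_Q^q\Big)^{1/q},\qquad H=\Big(\sum_Q\av{f_Q}{Q}^q\chi_Q\Big)^{1/q}. \]
Assume that $\|F\|_X=1$, and take $g\ge0$ with $\|g\|_{X'}=1$. We must show that $\int Hg\,dx\lesssim K^\gamma$. Let $g_Q=g\,(\av{f_Q}{Q}/H)^{q-1}\chi_Q$, with $g_Q=0$ where $H=0$. Then
\[ \sum_Qg_Q^{q'}\le g^{q'},\qquad\int Hg\,dx=\sum_{Q\in\E}\av{f_Q}{Q}\av{g_Q}{Q}|Q|. \]

By Lemma~\ref{lem:majorant} there are $u\ge F$ and $v\ge g$, with $\|u\|_X\le2$ and $\|v\|_{X'}\le2$, such that all sparse subfamilies of $\E$ are $a$-Carleson for $u$ and $b$-Carleson for $v$. Here $a\lesssim K^{r'}$ and $b\lesssim K^s$. Remove from $\E$ the cubes with $u(Q)v(Q)=0$, which contribute nothing, and set
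\[ \alpha_Q=\av{f_Q}{Q}^q\av uQ^{1-q}|Q|,\qquad\beta_Q=\av{g_Q}{Q}^{q'}\av vQ^{1-q'}|Q|. \]
By H\"older's inequality, $\alpha_Q\le\int_{Q\cap\{u>0\}}f_Q^qu^{1-q}\,dx$, and similarly for $\beta_Q$. Hence for every $Q_0\in\D$,
\begin{equation}\label{eq:alpha}
\sum_{Q\subset Q_0}\alpha_Q\le u(Q_0),\qquad\sum_{Q\subset Q_0}\beta_Q\le v(Q_0).
\end{equation}

Now select the maximal cubes of $\E$. Once $P$ is selected, select the maximal $Q\in\E$ inside $P$ for which $\av uQ>4\av uP$ or $\av vQ>4\av vP$. The selected cubes form a sparse family $\Sp$. For $P\in\Sp$, let $\E(P)$ consist of the $Q\in\E$ for which $P$ is the smallest selected cube containing $Q$, and put
\[ x_P=\frac1{u(P)}\sum_{Q\in\E(P)}\alpha_Q,\qquad y_P=\frac1{v(P)}\sum_{Q\in\E(P)}\beta_Q. \]
These numbers lie in $[0,1]$. By the stopping condition and H\"older's inequality on each $\E(P)$,
\begin{align*}
\int Hg\,dx&=\sum_{Q\in\E}\alpha_Q^{1/q}\beta_Q^{1/q'}\av uQ^{1/q'}\av vQ^{1/q}\\
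&\le4\sum_{P\in\Sp}x_P^{1/q}y_P^{1/q'}\av uP\av vP|P|.
\end{align*}
For $i,j\ge1$ consider the cubes $P\in\Sp$ with $2^{-i}<x_P\le2^{1-i}$ and $2^{-j}<y_P\le2^{1-j}$. By \eqref{eq:alpha} and the choice of $u$ and $v$, this family is $\min(2^i,a)$-Carleson for $u$ and $\min(2^j,b)$-Carleson for $v$. Applying Lemma~\ref{lem:sparse} to each such family and summing, we get $\int Hg\,dx\lesssim K(I+J)$, where
\[ I=\sum_{i\ge1}2^{-i/q}\min(2^i,a)^{1/r},\qquad J=\sum_{j\ge1}2^{-j/q'}\min(2^j,b)^{1/s'}. \]
If $r<q$, then $KI\lesssim Ka^{1/r-1/q}\lesssim K^{r'/q'}$. If $r\ge q$, then $KI\lesssim K\log(2a)\lesssim K^\gamma$, because $\gamma>1$. In the same way, $KJ\lesssim Kb^{1/q-1/s}\lesssim K^{s/q}$ if $s>q$, and $KJ\lesssim K\log(2b)\lesssim K^\gamma$ if $s\le q$.
\end{proof}

\section{The proof of Theorems~\ref{thm:main} and~\ref{thm:extrap}}\label{sec:main}

We first convert \eqref{eq:vector} into an $A_q$ weight. The passage from vector-valued to weighted inequalities by separation is due to Rubio de Francia \cite{RdF}. For $q=2$, a version with no convexity assumption on $X$ was proved by Kalton, Lorist and Weis \cite{KLW}. We prove the form that we need.

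\begin{lemma}\label{lem:weight}
Suppose that $[X]<\infty$ and that \eqref{eq:vector} holds. Let $f,g\ge0$ satisfy $\|f\|_X<1$ and $\|g\|_{X'}=1$. Then there is $w\in A_q$ such that $[w]_{A_q}\le(2N)^q$, $\|f\|_{L^q(w)}\le1$, and
\[ \int\varphi g\,dx\le3\|\varphi\|_{L^q(w)}\qquad\text{for all measurable }\varphi\ge0. \]
\end{lemma}

\begin{proof}
Adding to $f$ a suitable series of multiples of $\chi_{[-k,k]^n}$, we get $u\ge f$ with $\|u\|_X\le1$ that is bounded away from zero on bounded sets. Let $\mathcal B$ be the set of non-negative bounded functions of bounded support. Let $\Gamma\subset L^\infty$ be the set of all functions
\[ u^{-q}\Big(\varphi^q+\sum_j\big((2N)^qf_j^q-\av{f_j}{Q_j}^q\chi_{Q_j}\big)\Big), \]
where the sum is finite, the $Q_j$ are cubes, $\varphi,f_j\in\mathcal B$, and $\int\varphi g\,dx\ge3$. This set is not empty. It is convex, because $(\theta\varphi_1^q+(1-\theta)\varphi_2^q)^{1/q}\ge\theta\varphi_1+(1-\theta)\varphi_2$ for $0\le\theta\le1$.

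No element of $\Gamma$ is at most $1$ almost everywhere. To see this, suppose that one is, and let $H$ and $F$ be the functions on the left and right of \eqref{eq:vector}. Then $\varphi^q+(2NF)^q\le u^q+H^q$, so both $2NF$ and $\varphi$ are at most $u+H$. The first inequality gives $2N\|F\|_X\le1+N\|F\|_X$, and hence $\|H\|_X\le N\|F\|_X\le1$. The second then gives $\|\varphi\|_X\le2$, which contradicts $\int\varphi g\,dx\ge3$.

The convex set $\{\psi:\psi\le1\}$ has interior points in real $L^\infty$. By the Hahn-Banach theorem there is a non-zero $\lambda\in(L^\infty)^*$ with $\sup_{\psi\le1}\lambda(\psi)\le\inf_\Gamma\lambda$. Since the supremum is finite, $\lambda$ is positive, and we normalize it by $\lambda(1)=1$. Then $\lambda\ge1$ on $\Gamma$. Take first the empty sum, and then a sum with one term in which $f_1$ is multiplied by a constant tending to infinity. By homogeneity, for all $\varphi\in\mathcal B$ and all cubes $Q$,
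\begin{equation}\label{eq:lambda}
\begin{gathered}
\Big(\int\varphi g\,dx\Big)^q\le3^q\lambda(u^{-q}\varphi^q),\\
\av\varphi Q^q\,\lambda(u^{-q}\chi_Q)\le(2N)^q\lambda(u^{-q}\varphi^q).
\end{gathered}
\end{equation}

By the Yosida-Hewitt theorem \cite{YH}, $\lambda(\psi)=\int\psi\omega\,dx+\lambda_0(\psi)$, where $0\le\omega\in L^1$, $\lambda_0$ is positive, and $\lambda_0(\chi_{G_m})=0$ for some increasing sequence of sets $G_m$ whose union has full measure. Put $w=u^{-q}\omega$. Then $w$ is locally integrable, $\int f^qw\,dx\le1$, and $w(Q)\le\lambda(u^{-q}\chi_Q)$. Apply \eqref{eq:lambda} to $\varphi\chi_{G_m}$ and let $m\to\infty$ to get
\[ \int\varphi g\,dx\le3\|\varphi\|_{L^q(w)},\qquad\av\varphi Q^q\,w(Q)\le(2N)^q\int\varphi^qw\,dx. \]
By monotone convergence these hold for all $\varphi\ge0$. The first shows that $w$ is not identically zero. In the second take $\varphi=\min(w^{1-q'},m)\chi_Q$. Since $\varphi^qw\le\varphi$, letting $m\to\infty$ gives $\av wQ\av{w^{1-q'}}{Q}^{q-1}\le(2N)^q$ whenever $w(Q)>0$. Using large cubes we see that $w>0$ almost everywhere, and so $[w]_{A_q}\le(2N)^q$.
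\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extrap}]
Let $N$ be the constant from Lemma~\ref{lem:vector}, so that
\[ (2N)^q\le C[X]^{q\gamma}=C[X]^{\max((q-1)r',\,s)}. \]
Suppose that $\|f\|_X<1$. Given $g\ge0$ with $\|g\|_{X'}=1$, let $w$ be the weight that Lemma~\ref{lem:weight} associates with $|f|$ and $g$. Then
\[ \int|h|g\,dx\le3\|h\|_{L^q(w)}\le3\,\Phi([w]_{A_q})\le3\,\Phi\big((2N)^q\big). \]
Taking the supremum over $g$ and rescaling the pair $(f,h)$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Theorem~\ref{thm:extrap} with $q=2$, $h=Tf$ and $\Phi(t)=c_Tt$.

The spaces $L^r(w)$ and $L^s(w)$ both satisfy \eqref{eq:rs} with $\kappa=1$. The exponent in \eqref{eq:Ap} is known to be optimal for $R_1$; this is also the case of constant $\pp$ of the example in Section~\ref{sec:var}. So the first space forces the power of $[X]$ to be at least $r'$, and the second forces it to be at least $s$.

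To prove \eqref{eq:converse} we use a Fourier expansion in the manner of Janson \cite{J}. Multiply $z_k|z|^{n-1}$ by a smooth function that equals $1$ on $[-1,1]^n$ and is supported in $(-\pi,\pi)^n$. The product has bounded weak derivatives up to order $n>n/2$, so its Fourier series converges absolutely. Thus
\[ z_k|z|^{n-1}=\sum_{m\in\mathbb Z^n}c_{k,m}e^{im\cdot z}\quad\text{on }[-1,1]^n,\qquad\sum_{k,m}|c_{k,m}|\le C(n). \]
If $x\ne y$ lie in a cube $Q_j$ of side length $\ell_j$, it follows that
\begin{equation}\label{eq:fourier}
\frac1{|Q_j|}=\sum_{k=1}^n\sum_{m\in\mathbb Z^n}c_{k,m}\,e^{im\cdot(x-y)/\ell_j}\,\frac{x_k-y_k}{|x-y|^{n+1}}.
\end{equation}
By monotone convergence it is enough to estimate the left-hand side of \eqref{eq:bilinear} for non-negative $f\in X\cap L^2$ and $g\in X'\cap L^2$. Put
\[ f_{j,m}(y)=e^{-im\cdot y/\ell_j}f(y)\chi_{E_j}(y),\qquad g_{j,m}(x)=e^{im\cdot x/\ell_j}g(x)\chi_{F_j}(x). \]
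Integrate \eqref{eq:fourier} against $(f\chi_{E_j})(y)(g\chi_{F_j})(x)$ over $|x-y|>\varepsilon$, and let $\varepsilon\to0$. The truncated Riesz transforms are uniformly bounded and converge strongly on $L^2$, so
\[ \sum_j\frac1{|Q_j|}\int_{E_j}f\,dx\int_{F_j}g\,dx=c_n\sum_{k,m}c_{k,m}\sum_j\int(R_kf_{j,m})\,g_{j,m}\,dx. \]
The inner sum is the average, over all choices of signs $\epsilon_j=\pm1$, of
\[ \int R_k\Big(\sum_j\epsilon_jf_{j,m}\Big)\Big(\sum_j\epsilon_jg_{j,m}\Big)\,dx. \]
By disjointness the two sums in parentheses are bounded in modulus by $f$ and $g$. So this integral is at most $\|R_k\|_X\|f\|_X\|g\|_{X'}$ in modulus, and \eqref{eq:converse} follows.
\end{proof}

\begin{remark}\label{rem:example}
The range $1<r\le s<\infty$ cannot be enlarged, since $[L^1]=[L^\infty]=1$. Nor can \eqref{eq:def} be restricted to disjoint cubes. Let $n=1$, $1<r<s<\infty$, and
\[ \|f\|_X=\big\||x|^{\frac12-\frac1r}f\big\|_{L^r(-\infty,0)}+\big\||x|^{\frac12-\frac1s}f\big\|_{L^s(0,\infty)}. \]
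This space satisfies \eqref{eq:rs}. It also satisfies \eqref{eq:def}, with a uniform constant, for disjoint intervals. Indeed, $|x|^{r/2-1}\in A_r$ and $|x|^{s/2-1}\in A_s$, which takes care of the intervals in either half-line. At most one interval $I$ remains; it contains the origin, so $\|\chi_I\|_X+\|\chi_I\|_{X'}\lesssim|I|^{1/2}$. However, $f=x^{-1/2}\chi_{(1,t)}$ has norm $(\log t)^{1/s}$, while $|R_1f(x)|\gtrsim|x|^{-1/2}$ on $(-t/2,-1)$. Hence $\|R_1f\|_X\gtrsim(\log t)^{1/r}$ for large $t$, and the Hilbert transform is unbounded on $X$.
\end{remark}

\section{The proof of Corollary~\ref{cor:var}}\label{sec:var}

In this section implicit constants depend on $n$ and $\pp$. We use the following standard facts from \cite{DHHR}. The space $L^\pp_w$ is a Banach function space, its associate norm is equivalent to that of $L^\cpp_{1/w}$ uniformly in $w$, and $\int|fg|\,dx\le2\|f\|_\pp\|g\|_\cpp$. If $0<t=\|h\|_\pp<\infty$, then $\int|h/t|^{p(x)}\,dx=1$. Finally, $\cpp$ is also log-H\"older, and $[1]_{A_\pp}<\infty$.

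If $t=\|h\|_\pp\le1$, it follows that
\begin{equation}\label{eq:modular}
t^{p_+}\le\int|h|^{p(x)}\,dx\le t^{p_-}.
\end{equation}
Applying this to the pieces of a function of norm one, we see that $L^\pp_w$ satisfies \eqref{eq:rs} with $r=p_-$, $s=p_+$ and $\kappa=1$. It remains to compute the Muckenhoupt constant and to give examples. For both we use a form of the local-to-global principle of H\"ast\"o \cite{Ha}.

\begin{lemma}\label{lem:freeze}
Let $h$ be supported on the union of countably many disjoint sets $E_i$, and let $t_i=\|h\chi_{E_i}\|_\pp$. Suppose that $p_i\ge1$ and $0<\delta_i\le1$ satisfy $\sum_i\delta_i\le A$ and $|p(x)-p_i|\log(1/\delta_i)\le A$ on $E_i$. Then
\begin{gather*}
\|h\|_\pp\le1\quad\Longrightarrow\quad\sum_it_i^{p_i}\le e^A+A,\\
\sum_it_i^{p_i}\le1\quad\Longrightarrow\quad\|h\|_\pp\le e^A+A.
\end{gather*}
\end{lemma}

\begin{proof}
In both cases $t_i\le1$. Let $m_i=\int_{E_i}|h|^{p(x)}\,dx$. If $t_i<\delta_i$, then $m_i$ and $t_i^{p_i}$ are at most $\delta_i$, by \eqref{eq:modular}. If $t_i\ge\delta_i$, then $e^{-A}\le t_i^{p(x)-p_i}\le e^A$ on $E_i$, and so $e^{-A}t_i^{p_i}\le m_i\le e^At_i^{p_i}$. Now sum over $i$; for the second implication use that $\|h\|_\pp\le\max(1,\sum_im_i)$.
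\end{proof}

Let $U$ range over the cubes of side length one in $\D$, with centers $x_U$. Taking $p_U=p_\infty$ and $\delta_U=(e+|x_U|)^{-n-1}$, we get
\begin{equation}\label{eq:global}
\|h\|_\pp\approx\Big(\sum_U\|h\chi_U\|_\pp^{p_\infty}\Big)^{1/p_\infty}.
\end{equation}
The same holds for $\cpp$, with $p_\infty'$ in place of $p_\infty$.

\begin{lemma}\label{lem:varchar}
For every weight $w$, $[L^\pp_w]\approx[w]_{A_\pp}$.
\end{lemma}

\begin{proof}
A single cube gives $[w]_{A_\pp}\lesssim[L^\pp_w]$. For the converse, suppose that $[w]_{A_\pp}<\infty$. We estimate the left-hand side of \eqref{eq:bilinear}. By enlarging the cubes, splitting the sum into $3^n$ parts and merging the sets that belong to the same cube, we may assume that it has the form
\[ \sum_{Q\in\D}\frac1{|Q|}\int_{E_Q}f\,dx\int_{F_Q}g\,dx. \]
Let $a_U=\|fw\chi_U\|_\pp$ and $b_U=\|gw^{-1}\chi_U\|_\cpp$. By \eqref{eq:global}, it is enough to bound this sum by a constant times
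\begin{equation}\label{eq:target}
[w]_{A_\pp}\Big(\sum_Ua_U^{p_\infty}\Big)^{1/p_\infty}\Big(\sum_Ub_U^{p_\infty'}\Big)^{1/p_\infty'}.
\end{equation}

First consider the cubes contained in a fixed $U$. We may assume that $a_Ub_U>0$. Put $t_Q=\|fw\chi_{E_Q}\|_\pp/a_U$ and $\tilde t_Q=\|gw^{-1}\chi_{F_Q}\|_\cpp/b_U$, and let $p_Q$ be the value of $\pp$ at the center of $Q$. Lemma~\ref{lem:freeze} applies to both $\pp$ and $\cpp$ with $\delta_Q=|Q|^2$, since $\sum_{Q\subset U}|Q|^2\le2$. By the inequalities of H\"older and Young, these cubes contribute at most
\begin{align*}
4[w]_{A_\pp}a_Ub_U\sum_{Q\subset U}t_Q\tilde t_Q
&\le4[w]_{A_\pp}a_Ub_U\sum_{Q\subset U}\big(t_Q^{p_Q}+\tilde t_Q^{\,p_Q'}\big)\\
&\lesssim[w]_{A_\pp}a_Ub_U.
\end{align*}
The sum over $U$ is controlled by \eqref{eq:target}.

Now consider the cubes $Q$ of side length greater than one. For $U\subset Q$ put
\[ a_{Q,U}=\frac{\int_{E_Q\cap U}f\,dx}{\|w^{-1}\chi_U\|_\cpp},\qquad b_{Q,U}=\frac{\int_{F_Q\cap U}g\,dx}{\|w\chi_U\|_\pp}. \]
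By disjointness, $\sum_Qa_{Q,U}\le2a_U$ and $\sum_Qb_{Q,U}\le2b_U$. By H\"older's inequality for sums and \eqref{eq:global},
\begin{align*}
\int_{E_Q}f\,dx&\lesssim\|w^{-1}\chi_Q\|_\cpp\Big(\sum_{U\subset Q}a_{Q,U}^{p_\infty}\Big)^{1/p_\infty},\\
\int_{F_Q}g\,dx&\lesssim\|w\chi_Q\|_\pp\Big(\sum_{U\subset Q}b_{Q,U}^{p_\infty'}\Big)^{1/p_\infty'}.
\end{align*}
Multiply these, divide by $|Q|$, and sum over $Q$ using H\"older's inequality. Since $\sum_Qa_{Q,U}^{p_\infty}\le(2a_U)^{p_\infty}$, and likewise for $b_{Q,U}$, the result is again controlled by \eqref{eq:target}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:var}]
The upper bound follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:varchar}.

For the lower bound we adapt the usual power weight examples. Replacing $(\pp,w)$ by $(\cpp,w^{-1})$ preserves the weight constant and interchanges $(p_-)'$ and $p_+$. By duality it changes the norm of $R_1$ by a bounded factor. So it is enough to obtain the lower bound $K^{\rho'}$, where $\rho=p_-$. Since $\pp$ is continuous and tends to $p_\infty$, after a translation we are in one of two cases: (a) $\rho=p(0)$, or (b) $\rho=p_\infty$.

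Let $B_t=\{|x|<t\}$ and $D_k=B_{2^k}\setminus B_{2^{k-1}}$. Suppose that $h\approx\sum_kc_k\chi_{E_k}$, where $c_k\ge0$, $E_k\subset D_k$ and $|E_k|\gtrsim2^{kn}$. Then
\begin{equation}\label{eq:radial}
\|h\|_\pp\approx\|h\|_{L^{p(0)}(B_1)}+\|h\|_{L^{p_\infty}(\re^n\setminus B_1)},
\end{equation}
and similarly for $\cpp$. Indeed, put $p_k=p(0)$ for $k\le0$ and $p_k=p_\infty$ for $k>0$. On $D_k$ we have $|p(x)-p_k|\lesssim(1+|k|)^{-1}$, so $\|\chi_{E_k}\|_\pp\approx|E_k|^{1/p_k}$. Then \eqref{eq:radial} follows from Lemma~\ref{lem:freeze} with $\delta_k=2^{-|k|}$, applied separately for $k\le0$ and $k>0$.

Let $m$ be a large integer, and define
\[ w(x)=\begin{cases}\min(|x|,1)^{n/\rho'-1/m}&\text{in case (a)},\\ \max(|x|,1)^{n/\rho'-1/m}&\text{in case (b)}.\end{cases} \]
Let $t$ be a power of two. If $t\le1$ in case (a), or $t>1$ in case (b), then \eqref{eq:radial} gives
\[ \|w\chi_{B_t}\|_\pp\lesssim t^{n-1/m},\qquad\|w^{-1}\chi_{B_t}\|_\cpp\lesssim m^{1/\rho'}t^{1/m}. \]
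If $t>1$ in case (a), the two norms are at most constant multiples of $t^{n/p_\infty}$ and $m^{1/\rho'}t^{n/p_\infty'}$. If $t\le1$ in case (b), then $w=1$ on $B_t$. So their product is always $\lesssim m^{1/\rho'}t^n$. A cube whose distance to the origin is less than its side length lies in such a ball of comparable measure. On every other cube $w$ is comparable to a constant, uniformly in $m$, and we use $[1]_{A_\pp}<\infty$. Hence
\[ [w]_{A_\pp}\lesssim m^{1/\rho'}. \]

Let $t_0=4^{-m}$ in case (a) and $t_0=1$ in case (b). On the shell $t_0\le|x|<4^mt_0$ we have $w(x)\approx|x|^{n/\rho'}$. Let $f(y)=|y|^{-n}$ on the part of this shell where $y_1<0$, and let $f=0$ elsewhere. By \eqref{eq:radial}, $\|fw\|_\pp\approx m^{1/\rho}$. If $x_1>|x|/2$ and $2^mt_0\le|x|<4^mt_0$, then the kernel of $R_1$ at $x-y$ is positive for all $y$ in the support of $f$, and so
\[ R_1f(x)\gtrsim|x|^{-n}\int_{|y|<|x|}f(y)\,dy\gtrsim m\,|x|^{-n}. \]
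By \eqref{eq:radial} again, $\|(R_1f)w\|_\pp\gtrsim m^{1+1/\rho}$. Therefore $\|R_1\|_{L^\pp_w}\gtrsim m$. For large $K$ we can choose $m\approx K^{\rho'}$ so that $[w]_{A_\pp}\le K$, and the lower bound follows.
\end{proof}

\end{document}
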